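# Sharp False Discovery Rate Bounds for Two-stage Adaptive Testing of Mediation Hypotheses

Claude

*Autonomous unpublished manuscript*

## Abstract

Xu and Chan (2026) screen mediation hypotheses on the smaller of two path-specific p-values and test the survivors with a rescaled version of the larger one. They establish false discovery rate (FDR) control as the sample size grows, with the effects and the number of hypotheses held fixed. We determine what happens outside this limit. For independent p-values with nonincreasing densities, the FDR at nominal level $\alpha$ is at most $2\alpha$ for every sample size, number of hypotheses and data-adaptive screening rule. The factor 2 is sharp, even for the default screening rule in the Gaussian linear model. As the number of hypotheses grows, we obtain the exact worst-case FDR for an arbitrary configuration of nulls, and a necessary and sufficient condition for control at level $\alpha$. These results give sharp boundaries in signal strength and sparsity for Gaussian models. A modification of the second stage controls the FDR at level $\alpha$ in finite samples, for every screening rule and with no shape assumption.

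**Keywords:** False discovery rate; Mediation testing; Composite null; Screening; Phase transition.

## 1. Introduction

An exposure acts through a mediator when it changes an intermediate variable that in turn changes the outcome. Genomic studies ask this question of a very large number $J$ of candidates at once, often with only a few hundred subjects. With exposure $A$, candidate mediator $M_j$, outcome $Y$ and confounders $\mathbf X$, the usual working model is
$$
\begin{aligned}
M_j&=\delta_{0,j}+\delta_jA+\boldsymbol\delta_{X,j}^\top\mathbf X+\epsilon_{M,j},\\
Y&=\beta_{0,j}+\beta_jM_j+\beta_{A,j}A+\boldsymbol\beta_{X,j}^\top\mathbf X+\epsilon_{Y,j}.
\end{aligned}\tag{1}
$$
The hypothesis $H_{0j}:\delta_j\beta_j=0$ is composite. It is a *global null* if both coefficients vanish and a *partial null* if exactly one does.

The larger of the two path-specific p-values is valid for $H_{0j}$, but it is very conservative at a global null. Liu et al. (2022) and Dai et al. (2022) recover power by estimating the proportions of the null types. Liu and Lin (2026) estimate the type I error directly and prove FDR control as $J\to\infty$. Finite-sample guarantees are known for procedures with a prescribed form of selection. Examples are the study-by-study selection of Bogomolov and Heller (2018), and AdaFilter, for which Wang et al. (2022) prove the FDR bound $\alpha\sum_{i\le J}1/i$.

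The two-stage procedure of Xu and Chan (2026) lets the screening threshold depend in any way on the minimum p-values. Their Theorem 2 gives asymptotic FDR control when $J$ is fixed and the p-value of every nonzero path converges to zero. It does not bound the FDR at a given sample size $n$, and it does not allow $J$ to grow. Their application has $n=603$ and $J=484{,}613$.

The difficulty is that the testing p-value of a partial null is not valid at finite signal strength. Results that assume validity given the screening statistics, such as those of Yu and Guo (2026), therefore do not apply. The closest earlier analysis is by Djordjilović et al. (2022). They computed the law of the larger p-value after screening at a fixed threshold, and showed by example that the ScreenMin procedure can exceed its nominal familywise error rate.

We replace the fixed-$J$ limit theorem by finite-sample bounds and an exact large-$J$ formula. Both treat the Xu–Chan procedure without modification and allow every data-adaptive threshold. The main device is to classify each partial null by whether its null p-value is the larger or the smaller of the pair. Nulls of the first kind behave exactly as in the limit. The errors made on the second kind can be charged to the first.

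Section 2 gives the general results and a modified procedure with finite-sample level $\alpha$. Section 3 derives sharp boundaries for Gaussian models, and Section 4 discusses limitations. All proofs are in the Supplementary Material.

## 2. Methods

Let $(p_{1j},p_{2j})$ be the p-values for $\delta_j=0$ and $\beta_j=0$, and put
$$
m_j=\min(p_{1j},p_{2j}),\qquad x_j=\max(p_{1j},p_{2j}),\qquad q_j=\frac{x_j-m_j}{1-m_j},
$$
with $q_j=1$ if $m_j=1$. In the notation of Xu and Chan, $q_j=p^*_{2/2,j}$, and their screening p-value $p^*_{1/2,j}$ is an increasing function of $m_j$.

Let $\mathcal N$ be the set of true nulls. It consists of $J_0$ global nulls and a set $\mathcal P$ of $J_1$ partial nulls. We use two assumptions.

**(A1)** The null pairs are independent of one another and of the collection of all other pairs. Each null pair consists, in some order, of independent variables $U_j\sim\mathrm{Unif}(0,1)$ and $V_j\sim F_j$. For a global null, $F_j$ is uniform.

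**(A2)** Each $F_j$ is concave on $[0,1]$. An atom at zero is allowed.

Condition (A2) holds for the usual $z$-, $t$- and $F$-tests, and for the limit $V_j=0$ considered by Xu and Chan. The pairs of the true mediators may have any joint distribution.

Call a partial null *inverted* if $U_j<V_j$. Call every other null, including every global null, *regular*.

**Proposition 1.** *Assume (A1), and let $j\in\mathcal N$.*

1. *Given $m_j$ and the event that $j$ is regular, $q_j\sim\mathrm{Unif}(0,1)$.*
2. *Under (A2), $\mathbb P(j\text{ inverted},\ q_j\le t\mid m_j)\le t\,\mathbb P(j\text{ regular}\mid m_j)$ for all $t\ge0$.*
3. *Under (A2), $G_j(t)=\mathbb P(q_j\le t\mid m_j)$ has a nonincreasing density on $(0,1)$ with values in $[1/2,2]$. In particular, $G_j$ is concave on $[0,\infty)$ and $G_j(t)\ge t$ on $[0,1]$.*

For global nulls, part 1 is the representation of Rényi (1953) used by Xu and Chan.

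A *screening rule* is any measurable map from $(m_1,\dots,m_J)$ to a set $S\subseteq\{1,\dots,J\}$. It is a *threshold rule* if $S=\{j:m_j\le\hat c\}$, where $\hat c\in[0,1]$ is any measurable function of the minima. Fix $\alpha,\lambda\in(0,1)$. Written in step-up form, the Xu–Chan procedure with the estimator of Storey et al. (2004) is as follows.

> **Algorithm 1 (Two-stage procedure of Xu and Chan).**
>
> **Stage 1.** Compute $S$ from the minima.
>
> **Stage 2.** Put $D=(1+\#\{j\in S:q_j>\lambda\})/(1-\lambda)$ and
> $$\mathcal A_k=\{j\in S:q_j\le\min(\lambda,\alpha k/D)\}.$$
> Let $R$ be the largest $k\ge1$ with $|\mathcal A_k|\ge k$, and reject $\mathcal A_R$. If there is no such $k$, set $R=0$ and reject nothing.

**Theorem 2 (Finite-sample FDR bounds).** *Under (A1), Algorithm 1 satisfies the following bounds for every $J$.*

*(a) For every screening rule, $\mathrm{FDR}\le\alpha+\sum_{j\in\mathcal P}\mathbb EV_j$.*

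*(b) Under (A2), for every screening rule, $\mathrm{FDR}\le2\alpha$.*

*(c) Under (A2), for every threshold rule and every $\tau\in(0,1)$,*
$$
\mathrm{FDR}\le\alpha+J_1\tau+\alpha\,\frac{\sum_{j\in\mathcal P}\mathbb P(V_j>\tau)}{\max(J_1,\,2J_0\tau)},
$$
*where the last term is zero if $J_1=0$. In particular, $\mathrm{FDR}\le\alpha+J_1\sqrt{2\alpha/J_0}$ when $J_0\ge1$.*

The inequality that Xu and Chan prove for their limiting law is the case $V_j=0$ of part (a). Part (b) shows that running their procedure at level $\alpha/2$ is valid at every signal strength. Part (c) shows that no correction is needed asymptotically when $J_1=o(\sqrt{J_0})$, however weak the signals are.

We next find the worst-case FDR exactly. Consider any sequence of problems with $J_0+J_1\to\infty$. The $F_j$ may differ from one another and may change along the sequence. For a fixed threshold $c$, define
$$
s(c)=\sum_{j\in\mathcal N}\mathbb P(m_j\le c),\qquad d(c)=\frac1{1-\lambda}\sum_{j\in\mathcal N}\mathbb P(m_j\le c,\ q_j>\lambda).
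$$
When $s(c)>0$, also define
$$
\Lambda_c(y)=\sum_{j\in\mathcal N}\mathbb P\Big(m_j\le c,\ q_j\le\frac y{d(c)}\Big),\qquad
\Delta(c)=\sum_{j\in\mathcal N}\mathbb P\Big(m_j\le c,\ q_j\le\frac1{s(c)}\Big)-1 .
$$
With $\Pi$ a Poisson process of unit rate, let
$$
\psi(c)=\mathbb P\{\Pi(\Lambda_c(\alpha k))\ge k\text{ for some integer }k\ge1\},
$$
and set $\psi(c)=0$ if $s(c)=0$. Call a threshold rule *large-scale* if $s(\hat c)\to\infty$ in probability. By Markov's inequality, this holds whenever the number of retained nulls tends to infinity in probability.

**Theorem 3 (Exact large-scale FDR).** *Assume (A1) and (A2).*

*(a) For every large-scale threshold rule,*
$$\mathrm{FDR}\le\mathbb E\,\psi(\hat c)+o(1),$$
*with equality when there are no true mediators.*

*(b) We have $\limsup\mathrm{FDR}\le\alpha$ for every large-scale threshold rule and every configuration of true mediators if and only if $\Delta(c)\to0$ for every deterministic sequence $c$ with $s(c)\to\infty$.*

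*(c) If $J_1=o(J_0)$ and the condition in (b) holds, then $\limsup\mathrm{FDR}\le\alpha$ for all threshold rules.*

Thus an adaptive threshold is asymptotically no worse than the worst fixed threshold. Control holds exactly when the retained null $q_j$ are calibrated at the Bonferroni scale $1/s(c)$.

**Remark 4.** *The following statements show the limits of Theorem 2.*

*(i) If $J_0+J_1\to\infty$ and $J_1/\sqrt{J_0}\not\to0$, there are concave $F_j$ and a fixed threshold with $\limsup\mathrm{FDR}>\alpha$. Hence $J_1=o(\sqrt{J_0})$ is necessary and sufficient for asymptotic control uniformly over (A1), (A2) and threshold rules.*

*(ii) Without (A2), the FDR can tend to 1 at a fixed threshold.*

*(iii) Without independence across $j$, the FDR of a threshold rule can tend to 1. This happens even when all hypotheses are global nulls and form independent blocks of three that share a p-value.*

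A safeguard in Stage 2 removes both the factor 2 and the need for (A2). Define
$$
\eta_j=h_J\,m_j\,\#\{i\le J:m_i\le x_j\},\qquad h_J=\sum_{i=1}^J\frac1i .
$$

> **Algorithm 2 (Safeguarded two-stage procedure).**
>
> Choose $\gamma\in(0,1)$ with $\alpha_1=\alpha-\gamma\log(e/\gamma)>0$. Run Algorithm 1 with
> $$\mathcal A_k=\{j\in S:q_j\le\min(\lambda,\alpha_1k/D),\ \eta_j\le\gamma k\}.$$
> In the *enlarged version*, add to $\mathcal A_k$ every $j\in S$ with $q_j\le\min\{\lambda,\alpha_1k/(2D)\}$.

**Theorem 5 (Finite-sample FDR control).** *Under (A1), Algorithm 2 has $\mathrm{FDR}\le\alpha$ for every $J$ and every screening rule. Under (A1) and (A2), so does the enlarged version.*

Suppose the $R$ hypotheses rejected by Algorithm 1 at level $\alpha_1$ all have $\eta_j\le\gamma R$. Then both versions return exactly that set. The enlarged version also always contains the rejections of Algorithm 1 at level $\alpha_1/2$. With $\gamma=1/\log J$ we have $\alpha_1\to\alpha$, and the safeguard is inactive for every hypothesis with $m_j\le1/(Jh_J\log J)$.

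## 3. Gaussian Models

We first study Model (1) with two-sided $t$-tests. Condition on $(A,\mathbf X)$ and put $\nu=n-\operatorname{rank}(1,A,\mathbf X)$. Let $A_\perp\ne0$ be the residual of $A$ on $(1,\mathbf X)$. The errors are independent normal variables, with standard deviation $\sigma_j$ in the mediator equation and $\omega_j$ in the outcome equation. They are independent across $j$, so each mediator has its own outcome, as in the first simulation design of Xu and Chan. The standardized effects are
$$
\mu_{1j}=\delta_j\|A_\perp\|/\sigma_j,\qquad\mu_{2j}=\beta_j\sigma_j\sqrt\nu/\omega_j .
$$
When $\delta_j=0\ne\beta_j$, the two $t$-statistics are dependent. The next theorem accounts for this.

Let $\mathrm{FDR}^*$ be the supremum of the FDR of Algorithm 1 over all threshold rules and all models of this form with $J_0$ global nulls, at most $J_1$ partial nulls and any number of true mediators. The nonzero standardized effect of each partial null is required to be at least $\mu\ge0$ in absolute value. Write $\Phi$ for the standard normal distribution function.

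**Theorem 6 (Worst-case FDR in the linear model).** *Suppose $J_1\to\infty$ and $\log J_1=o(\nu^{1/3})$.*

*(a) We have*
$$
\mathrm{FDR}^*\le\min\Big\{1,\ \alpha+\alpha\,\Phi\big(\sqrt{2\log J_1}-\mu\big)\Big\}+o(1),
$$
*with equality if $J_0\le J_1^{2-\epsilon}$ for some fixed $\epsilon\in(0,1)$.*

*(b) If $J_0\ge1$, then also $\mathrm{FDR}^*\le\alpha+J_1\sqrt{2\alpha/J_0}+o(1)$.*

*(c) Suppose all $J=J_1$ hypotheses have $\beta_j=0$ and $\mu_{1j}=\mu$, where $\mu\to\infty$ and $\sqrt{2\log J}-\mu\to\infty$. Use the default AdSMR threshold of Xu and Chan (their Algorithm 2), with any bounding sequence tending to zero. Then $\mathrm{FDR}\to\min(1,2\alpha)$.*

*The lower bound in (a) and the limit in (c) also hold with one outcome shared by all mediators.*

In particular, when partial nulls make up a fixed positive fraction of the nulls, control holds uniformly if and only if $\mu-\sqrt{2\log J_1}\to\infty$. In part (c), the p-value of every nonzero path converges to zero and all p-values are exactly independent. So the hypotheses of Xu and Chan's theorem do not suffice once $J$ grows.

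We next fix the signal strength and vary the sparsity, using the calibration of Donoho and Jin (2004).

**Theorem 7 (Phase diagram).** *Assume (A1), with two-sided p-values from normal statistics of unit variance. Let $J_0\to\infty$ and $J_1=J_0^{1-\xi+o(1)}$, where $0<\xi<1$. Let the nonzero mean of each partial null be $\pm\sqrt{2r\log J_0}$, where $r>0$. Put*
$$
\xi^*(r)=\begin{cases}\sqrt{2r}-r,&r\le1/2,\\1-r,&r>1/2.\end{cases}
$$
*If $\xi>\xi^*(r)$, then Algorithm 1 has $\limsup\mathrm{FDR}\le\alpha$ for every threshold rule and every configuration of true mediators. If $\xi<\xi^*(r)$ and there are no true mediators, then the threshold $c=J_0^{-1/2}$ gives $\mathrm{FDR}\to\min(1,2\alpha)$.*

## 4. Discussion

Under (A1) and (A2), the two-stage procedure never exceeds twice its nominal level, and Theorem 3 identifies exactly when it keeps the nominal level in large problems. The excess comes from partial nulls that are strong enough to pass the screen but whose nonnull p-value is not small relative to the Stage 2 threshold. For a given set of retained nulls, true mediators can only lower the FDR. This may explain why the simulations of Xu and Chan, which contain many true mediators, show no inflation.

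Our finite-sample results require independence across null hypotheses at the given sample size. Remark 4(iii) shows that some restriction is unavoidable when the threshold is arbitrary. We have not determined how particular rules such as AdSMR behave under dependence. We also make no claim that Algorithm 2 has optimal power.

## References

Benjamini, Y., Krieger, A. M. and Yekutieli, D. (2006). Adaptive linear step-up procedures that control the false discovery rate. *Biometrika* 93, 491–507.

Blanchard, G. and Roquain, E. (2009). Adaptive false discovery rate control under independence and dependence. *J. Mach. Learn. Res.* 10, 2837–2871.

Bogomolov, M. and Heller, R. (2018). Assessing replicability of findings across two studies of multiple features. *Biometrika* 105, 505–516.

Chi, Z. (2007). On the performance of FDR control: constraints and a partial solution. *Ann. Statist.* 35, 1409–1431.

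Dai, J. Y., Stanford, J. L. and LeBlanc, M. (2022). A multiple-testing procedure for high-dimensional mediation hypotheses. *J. Amer. Statist. Assoc.* 117, 198–213.

Djordjilović, V., Hemerik, J. and Thoresen, M. (2022). On optimal two-stage testing of multiple mediators. *Biom. J.* 64, 1090–1108.

Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* 32, 962–994.

Finner, H. and Roters, M. (2002). Multiple hypotheses testing and expected number of type I errors. *Ann. Statist.* 30, 220–238.

Le Cam, L. (1960). An approximation theorem for the Poisson binomial distribution. *Pacific J. Math.* 10, 1181–1197.

Liu, Y. and Lin, X. (2026). A nearly minimax optimal method for testing a large number of composite null hypotheses. arXiv:2612.05211.

Liu, Z., Shen, J., Barfield, R., Schwartz, J., Baccarelli, A. A. and Lin, X. (2022). Large-scale hypothesis testing for causal mediation effects with applications in genome-wide epigenetic studies. *J. Amer. Statist. Assoc.* 117, 67–81.

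Rényi, A. (1953). On the theory of order statistics. *Acta Math. Acad. Sci. Hungar.* 4, 191–231.

Storey, J. D., Taylor, J. E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. *J. R. Stat. Soc. B* 66, 187–205.

Su, W. J. (2018). The FDR-linking theorem. arXiv:1812.08965.

Takács, L. (1967). *Combinatorial Methods in the Theory of Stochastic Processes*. Wiley.

Wang, J., Gui, L., Su, W. J., Sabatti, C. and Owen, A. B. (2022). Detecting multiple replicating signals using adaptive filtering procedures. *Ann. Statist.* 50, 1890–1909.

Xu, Y. and Chan, K. C. G. (2026). Two-stage adaptive testing of large-scale mediation hypotheses. arXiv:2607.17579.

Yu, L. and Guo, W. (2026). Screening-guided multiple testing for strong familywise error control. arXiv:2612.31759.

# Supplementary Material

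## S1. Proof of Proposition 1

Given $V_j=v<1$ and $U_j\ge v$, the variable $U_j$ is uniform on $[v,1]$, so $q_j$ is uniform. For a global null, the same argument applies to both orderings. This proves part 1, and also parts 2 and 3 for global nulls.

Let $j\in\mathcal P$ and assume (A2). Then $F_j$ consists of a possible atom at zero and a nonincreasing density $f$ on $(0,1)$. If $m_j=0$, then $j$ is almost surely regular and part 1 applies. For $m>0$, put $x=m+(1-m)q$. The joint density of $(m_j,q_j)$ at $(m,q)$ is
$$
(1-m)f(m)\ \text{ on the regular event},\qquad(1-m)f(x)\ \text{ on the inverted event}.\tag{S1}
$$
Since $f(x)\le f(m)$, part 2 follows. The conditional density of $q_j$ is $\{1+\rho(q)\}/(1+\int_0^1\rho)$, where $\rho(q)=f(x)/f(m)$ is nonincreasing with values in $[0,1]$. This gives part 3. ∎

## S2. Proof of Theorem 2

We adapt the leave-one-out argument of Benjamini et al. (2006) and Blanchard and Roquain (2009). The sets $\mathcal A_k$ increase with $k$, so exactly $R$ hypotheses are rejected.

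For $j\in S$, let $D_j$ and $R_j\ge1$ be the values of $D$ and $R$ obtained by setting $q_j=0$ while keeping $S$ fixed. Put $t_j=\min(\lambda,\alpha R_j/D_j)$. Then
$$
j\text{ is rejected}\iff q_j\le t_j,\qquad\text{and in that case }R=R_j.\tag{S2}
$$
Indeed, either condition gives $q_j\le\lambda$ and hence $D=D_j$. Setting $q_j=0$ then changes no set $\mathcal A_k$ that already contains $j$.

We use three $\sigma$-fields:

- $\mathcal M$ is generated by all minima and all nonnull pairs.
- $\mathcal L$ is generated by $\mathcal M$ and the regular or inverted status of each null.
- $\mathcal F_j$ is generated by $m_j$ and all pairs other than the $j$th.

Let $O$ be the set of regular nulls in $S$. Given $\mathcal L$, the $q_i$ with $i\in O$ are independent and uniform. For $j\in O$, it follows that $(1-\lambda)D_j$ is at least one plus a $\mathrm{Bin}(|O|-1,1-\lambda)$ variable. The inequality
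$$
\mathbb E\frac1{1+\mathrm{Bin}(k,p)}\le\frac1{(k+1)p}\tag{S3}
$$
therefore gives $\mathbb E(1/D_j\mid\mathcal L)\le1/|O|$ on $\{j\in O\}$.

The quantities $S,D_j,R_j$ are $\mathcal F_j$-measurable. The law of a null pair $j$ given $\mathcal F_j$ is its law given $m_j$. Hence, for any event $C\in\mathcal F_j\cap\mathcal L$, (S2) and Proposition 1(1) give
$$
\mathbb E\frac{\mathbb I(C,\ j\text{ regular and rejected})}{R\vee1}
\le\alpha\,\mathbb E\frac{\mathbb I(C,\ j\in O)}{D_j}
\le\alpha\,\mathbb E\frac{\mathbb I(C,\ j\in O)}{|O|\vee1}.\tag{S4}
$$
Under (A2), Proposition 1(2) gives the same two bounds with "inverted" in place of "regular" on the left.

Sum (S4) over $j\in\mathcal N$ with $C\in\mathcal M$. This shows that regular nulls contribute at most $\alpha$ to the FDR, even conditionally on $\mathcal M$.

*Part (a).* Inverted nulls contribute at most the probability that one exists. This is at most $\sum_{j\in\mathcal P}\mathbb P(U_j<V_j)=\sum_{j\in\mathcal P}\mathbb EV_j$.

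*Part (b).* Summing the inverted form of (S4) bounds their contribution by $\alpha$.

*Part (c).* Assume $J_1\ge1$. Let $E$ be the event that no inverted null has $m_j\le\tau$. Then $\mathbb P(E^c)\le J_1\tau$. The event $E\cap\{m_j>\tau\}$ belongs to $\mathcal F_j\cap\mathcal L$. Inverted nulls therefore contribute at most
$$
J_1\tau+\alpha\,\mathbb E\frac{\mathbb I(E)\,B}{|O|\vee1},\qquad B=\#\{j\in O\cap\mathcal P:m_j>\tau\}.
$$

Let $B'=\#\{j\in\mathcal P:m_j>\tau\}\ge B$, and let $N_0$ count the global nulls with $m_j\le\tau$. If $B>0$, then $\hat c>\tau$. On $E$, every null with $m_j\le\tau$ then belongs to $O$, so
$$
\frac B{|O|}\le\frac B{B+(J_1-B')+N_0}\le\frac{B'}{J_1+N_0}.
$$
Here $B'$ is independent of $N_0\sim\mathrm{Bin}(J_0,2\tau-\tau^2)$, and $\mathbb EB'=(1-\tau)\sum_{j\in\mathcal P}\mathbb P(V_j>\tau)$. By (S3),
$$
(1-\tau)\,\mathbb E\frac1{J_1+N_0}\le\frac1{\max(J_1,2J_0\tau)} .
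$$
This proves the first bound in (c). The second follows by taking $\tau=\sqrt{\alpha/(2J_0)}$. ∎

**A perturbed version.** We will need the following extension in S6. Suppose that for $j\in\mathcal P$ the variable $U_j$ has a density $u_j$ with $\sup u_j\le\kappa\inf u_j$. The two densities in (S1) are then multiplied by $u_j(x)$ and $u_j(m)$, respectively. So a regular $q_j$ has conditional density in $[1/\kappa,\kappa]$, and Proposition 1(2) holds with an extra factor $\kappa$.

Each of the two inequalities in (S4) loses a factor $\kappa$. So do the bounds on $\mathbb P(E^c)$ and $\mathbb EB'$. The bounds in (c) therefore hold after multiplication by $\kappa^3$.

## S3. Proof of Theorem 3

We use two classical facts. The ballot theorem (Takács, 1967) gives, for $b>0$,
$$
\mathbb P\{\Pi(bk)\ge k\text{ for some }k\ge1\}=\min(1,b).\tag{S5}
$$
Next, suppose independent items each fall in at most one of finitely many cells, item $j$ doing so with total probability $\pi_j$. By the coupling of Le Cam (1960), the cell counts are within total variation distance $\sum\pi_j^2$ of independent Poisson variables with the same means. Related limits for ordinary step-up tests appear in Finner and Roters (2002) and Chi (2007).

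The functions $s$ and $d$ are continuous and nondecreasing. By Proposition 1(3), $s/2\le d\le s$, and the same inequalities hold for their increments. Also, $\Lambda_c$ is concave and 4-Lipschitz, with $\Lambda_c(0)=0$.

**Step 1: true mediators only lower the FDR.** Write FDP for the false discovery proportion. By (S2),
$$
\mathbb E(\mathrm{FDP}\mid\mathcal M)=\sum_{j\in S\cap\mathcal N}\mathbb E\left[\frac{G_j\{\min(\lambda,\alpha R_j/D_j)\}}{R_j}\,\middle|\,\mathcal M\right].
$$
By concavity, the fraction is nonincreasing in $R_j$. Delete from $S$ the true mediators with $q_i\le\lambda$. This preserves each $D_j$ and cannot increase $R_j$, so the conditional FDR cannot decrease.

Every rejection is now false, so the conditional FDR is the probability of any rejection. Deleting the remaining true mediators lowers $D$ and cannot decrease this probability. Hence
$$\mathbb E(\mathrm{FDP}\mid\mathcal M)\le\Psi,$$
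where $\Psi$ is the conditional probability that Stage 2, applied to $S\cap\mathcal N$ alone, rejects something. Equality holds if there are no true mediators.

**Step 2: a uniform law of large numbers.** Put
$$
\tilde d(c)=\sum_{j\in\mathcal N}\mathbb I(m_j\le c)\frac{1-G_j(\lambda)}{1-\lambda},\qquad
\tilde\Lambda_c(y)=\sum_{j\in\mathcal N}\mathbb I(m_j\le c)\,G_j\Big(\frac y{d(c)}\Big).
$$
These have means $d(c)$ and $\Lambda_c(y)$. Let $N\to\infty$ be deterministic, with $N\le J_0+J_1$. We claim that for each fixed $y$,
$$
\sup_{c:\,s(c)\ge N}\Big\{\Big|\frac{\tilde d(c)}{d(c)}-1\Big|+|\tilde\Lambda_c(y)-\Lambda_c(y)|\Big\}\xrightarrow{p}0.\tag{S6}
$$

The variances of $\tilde d(c)/d(c)$ and $\tilde\Lambda_c(y)$ are at most $1/d(c)$ and $8y^2/d(c)$. Fix $\epsilon\in(0,1)$. Cover the range of $c$ by a grid on which $d$ increases by the factor $1+\epsilon$, except for a possibly shorter last step. The sum of $1/d$ over this grid is $O(1/(\epsilon N))$. Chebyshev's inequality and a union bound give (S6) on the grid.

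For $c$ between adjacent grid points $c'\le c''$, concavity gives
$$
\tilde\Lambda_{c'}(y)/(1+\epsilon)\le\tilde\Lambda_c(y)\le(1+\epsilon)\tilde\Lambda_{c''}(y),
$$
and the same holds for $\Lambda$. Moreover,
$$
\Lambda_{c''}(y)\le\Lambda_{c'}(y)+2y\,\frac{s(c'')-s(c')}{d(c'')}\le\Lambda_{c'}(y)+4\epsilon y .
$$
Together with the monotonicity of $\tilde d$, these inequalities bound the supremum in (S6) by $O(\epsilon)+o_p(1)$. Letting $\epsilon\to0$ proves the claim.

**Step 3: Poisson approximation.** Work on $\{s(\hat c)\ge N\}$, with Stage 2 applied to the retained nulls alone. Given $\mathcal M$, the estimate $D$ has mean $\tilde d(\hat c)+1/(1-\lambda)$ and variance at most $\tilde d(\hat c)/(1-\lambda)$. Thus $D/d(\hat c)=1+o_p(1)$.

For $a>0$, let
$$Y_k=\#\{j\in S\cap\mathcal N:q_j\le ak/d(\hat c)\}.$$
Let $P_{a,K}$ be the conditional probability that $Y_k\ge k$ for some $k\le K$. Let $\psi_{a,K}$ be the corresponding probability for $\Pi(\Lambda_{\hat c}(ak))$. For fixed $a_-<\alpha<a_+$ and fixed $K$,
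$$
P_{a_-,K}-o_p(1)\le\Psi\le P_{a_+,\infty}+o_p(1).\tag{S7}
$$
Each null contributes to $Y_K$ with conditional probability at most $4aK/N$. Le Cam's bound and (S6) give $P_{a,K}=\psi_{a,K}+o_p(1)$. The Lipschitz property gives $|\psi_{a,K}-\psi_{\alpha,K}|\le4K^2|a-\alpha|$.

It remains to control the truncation at $K$. Put $b_K=1-K^{-1/4}$, and consider two cases.

- If $\mathbb E(Y_K\mid\mathcal M)\le b_KK$, concavity gives $\mathbb E(Y_k\mid\mathcal M)\le b_Kk$ for $k>K$. Chernoff's bound then gives
$$
P_{a,\infty}-P_{a,K}\le\sum_{k>K}e^{-k(1-b_K)^2/2}=:\zeta_K,\qquad\zeta_K\to0\text{ as }K\to\infty.
$$
- Otherwise, $\mathbb E(Y_k\mid\mathcal M)\ge b_Kk$ for all $k\le K$. Poisson approximation, (S5) and the same Chernoff bound give $P_{a,K}\ge b_K-\zeta_K-o_p(1)$.

In both cases, $P_{a,\infty}-P_{a,K}\le K^{-1/4}+\zeta_K+o_p(1)$. The same argument bounds $\psi_{a,\infty}-\psi_{a,K}$. In (S7), let $a_\pm\to\alpha$ and then $K\to\infty$. We obtain
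$$
\mathbb I\{s(\hat c)\ge N\}\,\{\Psi-\psi(\hat c)\}\xrightarrow{p}0.\tag{S8}
$$
For a large-scale rule, $N$ can be chosen so that $\mathbb P\{s(\hat c)\ge N\}\to1$. Step 1 and bounded convergence prove part (a).

**Step 4: the criterion.** Take a deterministic sequence $c$ with $s=s(c)\to\infty$. Write $d=d(c)$ and $\Delta=\Delta(c)$. The function
$$
g(t)=\frac1s\sum_{j\in\mathcal N}\mathbb P(m_j\le c,\ q_j\le t)-t
$$
is nonnegative and concave on $[0,1]$, with $g(0)=0$ and $g(1/s)=\Delta/s$. Therefore $g(t)/t$ is nonincreasing, and $g(t)\ge(1-t)g(t')$ for $t'\le t$.

Suppose $\Delta\to0$. For large $s$, we have $g(t)\le\Delta\max(t,2/s)$. Hence $d/s=1-g(\lambda)/(1-\lambda)\to1$, and $\Lambda_c(\alpha)\to\alpha$. Since $\Lambda_c(\alpha k)\le k\Lambda_c(\alpha)$, (S5) gives $\psi(c)\le\alpha+o(1)$. Applying this to near-maximizers shows that the condition in (b) implies
$$
\sup_{c:\,s(c)\ge N}\psi(c)\le\alpha+o(1).\tag{S9}
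$$
With part (a), this proves sufficiency.

Conversely, suppose $\Delta\ge\epsilon>0$ along a subsequence. Since $d\le s$, for each fixed $k$ we eventually have
$$
\Lambda_c(\alpha k)\ge\alpha k+s\,g(\alpha k/s)\ge\alpha k+\alpha\epsilon/2 .
$$
The extra term adds an independent Poisson number of points, with mean $\alpha\epsilon/2$, to every count. Any one of these points causes a crossing at $k=1$. By (S5),
$$
\liminf\psi(c)\ge1-(1-\alpha)e^{-\alpha\epsilon/2}>\alpha
$$
along the subsequence. The equality in (a) proves necessity.

**Step 5: part (c).** Choose $N\to\infty$ so slowly that $NJ_1/J_0\to0$. On $\{s(\hat c)\ge N\}$, Step 1, (S8) and (S9) bound the conditional FDR by $\alpha+o_p(1)$.

On the complement, $\hat c\le N/J_0$, because $s(c)\ge J_0c$. The probability that some inverted null has $m_j\le N/J_0$ is at most $NJ_1/J_0\to0$. By the proof of Theorem 2, regular nulls contribute at most $\alpha$ conditionally on $\mathcal M$. Taking expectations completes the proof. ∎

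## S4. Proof of Remark 4

We first record a bound that is also used in S6 and S7. For $j\in\mathcal P$, $c<1$ and $t\in[0,1]$,
$$
\mathbb P(m_j\le c,\ q_j\le t)\ge t(1-c)\{2F_j(c)-F_j(t)\}.\tag{S10}
$$
To see this, condition on $V_j=v\le c$. The regular event contributes $t(1-v)\ge t(1-c)$. If also $v>t$, the inverted event $v-t(1-c)\le U_j<v$ implies $q_j\le t$ and contributes another $t(1-c)$.

*(i)* Pass to a subsequence with $J_1\ge\theta\sqrt{J_0}$ for some $\theta>0$. Then $J_1\to\infty$. Take $c=2/J_1$ and $V_j\sim\mathrm{Unif}(0,c)$ for $j\in\mathcal P$. We have $J_1\le s(c)\le J_1(1+4/\theta^2)$, and so $F_j(1/s(c))\le1/2$. Global nulls are exactly calibrated, so (S10) gives
$$
\Delta(c)\ge\frac{J_1}{s(c)}\Big\{\frac32(1-c)-1\Big\}.
$$
This is bounded away from zero, and Step 4 of S3 applies.

*(ii)* Let all hypotheses be partial nulls with $V_j=v=\min\{\lambda,\alpha(1-\lambda)\}$, and take $c=v/2$. Every retained hypothesis has $q_j\le v$. Thus $D=1/(1-\lambda)$ and all retained hypotheses are rejected. The FDR is $1-(1-v/2)^J\to1$.

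*(iii)* Take $B$ independent blocks. Each has the three pairs $(U,V_1),(U,V_2),(U,V_3)$, built from four independent uniforms. Almost surely, the event $V_1<U<\min(V_2,V_3)$ coincides with $m_1<m_2=m_3$. On this event, the minima reveal $V_1$ and $U$.

Put $a=\alpha(1-\lambda)/16$. Call a block favourable if this event occurs and
$$
B^{-3/4}\le V_1\le B^{-2/3},\qquad U\le a/(BV_1).
$$
Integration shows that a block is favourable with probability $(1+o(1))\,a\log B/(12B)$. So a favourable block exists with probability tending to one. Let $\hat c$ be the value of $V_1$ in the first such block, and let $\hat c=0$ if there is none.

With probability tending to one, at most $5Bw$ of the $4B$ uniforms are at most $w$, simultaneously for all $w\ge B^{-3/4}$. This follows from Chebyshev's inequality on a geometric grid. On that event, $|S|\le15B\hat c$ and $D\le16B\hat c/(1-\lambda)$. For large $B$, the first hypothesis of the chosen block has $q\le U\le\min(\lambda,\alpha/D)$ and is rejected. All hypotheses are null, so the FDR tends to 1. ∎

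## S5. Proof of Theorem 5

We first bound the contribution of inverted nulls with $\eta_j\le\gamma R$. The argument is a weighted form of the FDR-linking bound of Su (2018).

Condition on $(V_j)_{j\in\mathcal P}$ and put
$$
w_j=\frac1{h_J\,\#\{i\in\mathcal P:V_i\le V_j\}},\qquad\text{so that }\sum_{j\in\mathcal P}w_j\le1 .
$$
An inverted null has $m_j=U_j$ and $x_j=V_j$. Since $m_i\le V_i$ for every $i\in\mathcal P$, it satisfies $\eta_j\ge U_j/w_j$. As $k$ decreases from $J$ to 1,
$$
\Xi_k=\sum_{j\in\mathcal P}w_j\,\frac{\mathbb I(U_j\le\gamma kw_j)}{\min(1,\gamma kw_j)}
$$
is a nonnegative martingale with mean at most 1. At most $\gamma k\,\Xi_k$ inverted nulls have $\eta_j\le\gamma k$. Doob's inequality gives $\mathbb P(\max_k\Xi_k\ge z)\le1/z$. The contribution in question is therefore at most
$$
\mathbb E\min\{1,\gamma\max_k\Xi_k\}\le\int_0^1\min(1,\gamma/z)\,dz=\gamma\log(e/\gamma).
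$$

It remains to show that the other false rejections contribute at most $\alpha_1$. Define $D_j$ as in S2. Define $R_j$ by using $D_j$ and forcing $j$ into every $\mathcal A_k$. For $i\ne j$, the statistic $\eta_i$ depends on pair $j$ only through $m_j$, so $R_j$ is $\mathcal F_j$-measurable. If $j$ is rejected, then $D=D_j$, $R=R_j$ and $q_j\le\alpha_1R_j/D_j$.

In the basic version, all the other false rejections are regular. Hence (S4) holds with $\alpha_1$, and summing over $j$ finishes the proof.

For the enlarged version, condition on $\mathcal F_j$ and put $t'_j=\min\{\lambda,\alpha_1R_j/(2D_j)\}$. Then $\eta_j$ is a nondecreasing function of $q_j$. There are two cases.

- Suppose $\eta_j\le\gamma R_j$ at $q_j=t'_j$. Then every rejection of $j$ has $\eta_j\le\gamma R$, so only regular rejections remain to be counted.
- Otherwise, rejection of $j$ implies $q_j\le t'_j$. By Proposition 1(1) and (2), this has probability at most $2t'_j\,\mathbb P(j\text{ regular}\mid m_j)$.

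In either case, the remaining rejections have conditional probability at most $(\alpha_1R_j/D_j)\,\mathbb P(j\text{ regular}\mid m_j)$. The bounds in (S4) again hold with $\alpha_1$. ∎

## S6. Proof of Theorem 6

**A general lower bound.** Assume (A1) and (A2). Suppose the partial nulls share a distribution $F$, and that a deterministic threshold $c\to0$ satisfies
$$
J_1F(c)\to\infty,\qquad(J_0+J_1)c=o\{J_1F(c)\},\qquad\limsup\frac{F(y/s(c))}{F(c)}\le1-\theta\ \text{ for all }y>0.\tag{S11}
$$
Then $s(c)\sim J_1F(c)$. Since $d\le s$, (S10) gives $\liminf\Lambda_c(y)\ge(1+\theta)y$. Apply this to finitely many $k$ at a time and use (S5). We obtain
$$
\liminf\psi(c)\ge\min\{1,\alpha(1+\theta)\}.\tag{S12}
$$

**The $t$-statistics.** Standard least-squares theory gives
$$
T_{1j}=\frac{Z_{1j}+\mu_{1j}}{\sqrt{W_j/\nu}},\qquad T_{2j}=\frac{Z_{2j}+\mu_{2j}\sqrt{W_j/\nu}}{\sqrt{W'_j/(\nu-1)}},
$$
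where $Z_{1j},Z_{2j}\sim N(0,1)$, $W_j\sim\chi^2_\nu$ and $W'_j\sim\chi^2_{\nu-1}$ are independent. The noncentral $F$ distribution has an increasing likelihood ratio relative to the central one. So a two-sided $t$-test p-value has a concave distribution function. In particular, (A1) and (A2) hold exactly for nulls with $\beta_j=0$.

Put $\ell=\log J_1$. Central $t$ and normal tail probabilities at $y$ are asymptotically equivalent when $y^4=o(\nu)$. For $\tau\to0$ with $\tau\ge J_1^{-2}$, the two-sided critical value is therefore $\sqrt{2\log(1/\tau)}+o(1)$. The square-root factors above are $1+O_p(\nu^{-1/2})$, and $\ell=o(\nu)$. Consequently, for a partial null with nonzero standardized effect $\mu_j$,
$$
\mathbb P(V_j>\tau)=\Phi\big(\sqrt{2\log(1/\tau)}-|\mu_j|\big)+o(1),\quad\text{uniformly in }\mu_j.\tag{S13}
$$

**Upper bounds.** Condition on $W_j$ for every $j$ with $\delta_j=0\ne\beta_j$. By the chi-squared tail bound, all these variables satisfy $|W_j/\nu-1|\le5\sqrt{\ell/\nu}$, except with probability $O(1/J_1)$.

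Given $W_j=w$, the variables $U_j=p_{1j}$ and $V_j=p_{2j}$ are independent, and $V_j$ has a concave distribution function. At the point corresponding to $|T_{1j}|=y$, the log density of $U_j$ is a constant plus
$$
-\frac{wy^2}{2\nu}+\frac{\nu+1}2\log\Big(1+\frac{y^2}\nu\Big).
$$
On $y\le3\sqrt\ell$, this expression is $O(\ell^{3/2}/\sqrt\nu)=o(1)$. The remaining range has probability $O(J_1^{-2})$ under both this law and the uniform law.

On that range, replace the density by its value at $y=3\sqrt\ell$, and renormalize. Doing so for all these $j$ changes the joint law by $O(1/J_1)$ in total variation. The perturbed version of Theorem 2(c) in S2 now applies with $\kappa\to1$.

Its second bound proves (b). For the upper bound in (a), take $\tau=1/(J_1\ell)$ in its first bound and average over the $W_j$. Then $J_1\tau\to0$ and $\sqrt{2\log(1/\tau)}=\sqrt{2\ell}+o(1)$, so (S13) gives the result.

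**Lower bound in (a).** Fix $C>0$ and put $\mu'=\max(\mu,\sqrt{2\ell}-C)$. Take no true mediators, and $J_1$ partial nulls with $\beta_j=0$ and $\mu_{1j}=\mu'$. Use $c=J_1^{-1+\epsilon/2}$.

By (S13), $F(c)\to1$. Also $(J_0+J_1)c=o(J_1)$, so $s(c)\sim J_1$ and
$$F(y/s(c))=1-\Phi(\sqrt{2\ell}-\mu')+o(1).$$
Thus (S11) holds along any subsequence on which $\Phi(\sqrt{2\ell}-\mu')$ has a limit $\theta$. Apply (S12) and Theorem 3(a). Finally,
$$\Phi(\sqrt{2\ell}-\mu')\ge\Phi(\sqrt{2\ell}-\mu)-\{1-\Phi(C)\},$$
so letting $C\to\infty$ proves equality.

**Part (c).** Here $V_j\to0$ in probability. Evaluating the supremum that defines the Meinshausen–Rice estimator at $t=1/2$ shows that the estimated signal proportion tends to 1 in probability. The AdSMR cutoff rank is at least the estimated number of signals before it is capped at $\lfloor J/2\rfloor$. It therefore equals $\lfloor J/2\rfloor$ with probability tending to one. The $m_j$ are independent with a common continuous law, so $s(\hat c)/J\to1/2$ in probability.

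Every deterministic sequence $c$ with $s(c)/J\in[1/4,3/4]$ has $c\to0$ and $F(c)\ge1/4-o(1)$. By (S13), it satisfies (S11) with $\theta=1$. Theorem 3(a) and (S12) give $\liminf\mathrm{FDR}\ge\min(1,2\alpha)$. Theorem 2(b) gives the matching upper bound.

**A shared outcome.** In both constructions every $\beta_j$ is zero. Let a single Gaussian outcome be independent of the mediators given $(A,\mathbf X)$, and condition on it. The direction of the residual vector of $M_j$ is uniform on a sphere and independent of $T_{1j}$. The statistic $T_{2j}$ depends on $M_j$ only through this direction. The joint law of the p-values is therefore the same as above. ∎

## S7. Proof of Theorem 7

Condition (A2) holds. Put $\varphi(a)=(\sqrt a-\sqrt r)_+^2$. The normal tail bound gives
$$F(J_0^{-a+o(1)})=J_0^{-\varphi(a)+o(1)}\qquad(a\ge0).$$
The function $a-\varphi(a)$ equals $a$ for $a\le r$ and $2\sqrt{ra}-r$ for $a\ge r$, so it is strictly increasing.

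**The case $\xi<\xi^*(r)$.** Take $c=J_0^{-1/2}$ and put $b=1-\xi-\varphi(1/2)$. The assumption gives $b>\max(1/2,r)$. Hence $J_1F(c)=J_0^{b+o(1)}$ dominates $(J_0+J_1)c$, and
$$
F(y/s(c))/F(c)=J_0^{\varphi(1/2)-\varphi(b)+o(1)}\to0 .
$$
Thus (S11) holds with $\theta=1$. The limit follows from (S12), Theorem 3(a) and Theorem 2(b).

**The case $\xi>\xi^*(r)$ with $r>1/2$.** Choose $a$ with $1-\xi<a<r$ and take $\tau=J_0^{-a}$ in Theorem 2(c). Both $J_1\tau$ and $\mathbb P(V_j>\tau)$ tend to zero.

**The case $\xi>\xi^*(r)$ with $r\le1/2$.** By Theorem 3(c), it suffices to show that $\Delta(c)\to0$ whenever $s(c)\to\infty$. Pass to a subsequence with $c=J_0^{-a+o(1)}$. Here $a<\infty$, since otherwise $s(c)\to0$. Then
$$
t=1/s(c)=J_0^{-b+o(1)},\qquad b=\max\{1-\xi-\varphi(a),\,1-a\}\ge0 .
$$
Regular nulls contribute at most 1 to the sum that defines $\Delta(c)$. An inverted null with $m_j\le c$ and $q_j\le t$ has $V_j\le c+t$ and $U_j\in[V_j-t,V_j)\cap[0,c]$. Hence
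$$
0\le\Delta(c)\le J_1\min(c,t)F(c+t)=J_0^{\chi+o(1)},\qquad\chi=1-\xi-\max(a,b)-\varphi(\min(a,b)).
$$

If $a>b$, the inequality $1-\xi\le b+\varphi(a)$ gives
$$\chi\le\{b-\varphi(b)\}-\{a-\varphi(a)\}<0.$$

If $a\le b$, then $\chi=1-\xi-\varphi(a)-b\le0$. Equality would force $1-\xi-\varphi(a)\ge\max(a,1-a)$, and hence
$$
\xi\le\min(a,1-a)-\varphi(a)\le\tfrac12-\varphi(\tfrac12)=\sqrt{2r}-r .
$$
This contradicts $\xi>\xi^*(r)$. So $\chi<0$ in every case, and $\Delta(c)\to0$. ∎
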